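\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\JJ}{\mathbb J}
\newcommand{\HH}{\mathbb H}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathrm e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathcal N}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Global analytic solutions for boundary layers of plasma]
{On global analytic solutions for hyperbolic boundary layers of plasma: a proof by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aarach, De Anna, Paicu and Zhu derived a boundary-layer system for plasma which keeps the displacement current and Cattaneo's law. Their main analytic theorem asserts that small analytic data generate global solutions, with explicit bounds on the size of the data, the radius of analyticity and the decay.

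We give a short proof of this theorem, in which Banach's fixed point theorem is applied once, on the whole time axis. It uses only an energy inequality for the one-dimensional damped wave equation, an elementary integral and the algebra property of Sobolev spaces.

The decay rate originally stated is false for large magnetic Prandtl numbers, and we determine the exact threshold. Up to this threshold we recover the statement with its original constants. Beyond it, we prove the statement after enlarging one parameter.
\end{abstract}

\maketitle

\noindent\textbf{2010 Mathematics Subject Classification:} 35Q35, 35A10, 76W05.

\noindent\textbf{Keywords:} Boundary layers, displacement current, Cattaneo's law, analytic solutions, fixed point.

\section{Introduction}

In a plasma of relativistic characteristic speed, the displacement current cannot be dropped from Amp\`ere's law, and the magnetic field obeys a damped wave equation. Cattaneo's law has the same effect on the velocity. From the Navier--Stokes--Maxwell equations with both corrections, Aarach, De Anna, Paicu and Zhu \cite{ADPZ} formally derived a boundary-layer model and studied its analytic solutions. This paper is concerned with their existence theorem. The equations, in the reduced form of \cite[Section 3.2]{ADPZ}, are
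\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\JJ\pa_t^2u+\pa_tu+u\pa_xu+v\pa_yu-\pa_y^2u+\pa_xp=\HH^2\big(b_1b_2v-ub_2^2-b_2e\big),\\
&\pa_yp=\HH^2\big(b_1b_2u-b_1^2v+b_1e\big),\\
&K\pa_t^2b_1+\pa_tb_1+u\pa_xb_1+v\pa_yb_1-P^{-1}\pa_y^2b_1=b_1\pa_xu+b_2\pa_yu,\\
&v=-\textstyle\int_0^y\pa_xu,\qquad b_2=-\int_0^y\pa_xb_1,\qquad e=-\int_0^y\pa_tb_1,
\end{aligned}
\right.
\end{equation}
for $(t,x,y)\in\RR_+\times\RR\times(0,1)$, with the initial and boundary conditions
\begin{equation}\label{eq:ibc}
(u,\pa_tu,b_1,\pa_tb_1)|_{t=0}=(\bar u,\tilde u,\bar b_1,\tilde b_1),
\qquad (u,v,b_1)|_{y=0,1}=0 .
\end{equation}

\subsection{Overview of System \eqref{eq:system}}

The unknowns are the velocity $(u,v)$, the pressure $p$, the magnetic field $(b_1,b_2)$ and the electric field $e$. The constants $\JJ$, $\HH$, $P:={\rm Pr_m}$ (the magnetic Prandtl number) and $K:=\kappa/{\rm Pr_m}$ are positive. Conditions \eqref{eq:ibc} force the compatibility relations
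\begin{equation}\label{eq:compat}
(\bar u,\bar b_1)|_{y=0,1}=0,\qquad \int_0^1\bar u\,dy=\int_0^1\tilde u\,dy=0,
\end{equation}
which are implicit in \cite{ADPZ}. The condition $v|_{y=1}=0$ determines $\pa_xp$ and is used in \cite[Section 4.2]{ADPZ}. If one drops it, the two integral constraints disappear, and our proof still applies (see Section \ref{sec:reduced}).

The introduction of \cite{ADPZ} also lists an evolution equation for $b_2$ and upper boundary values for $b_2$ and $e$. These are not part of the problem solved in \cite[Theorem 3.1]{ADPZ}, and we do not impose them. They would overdetermine it: at $y=0$, for instance, the equation for $b_2$ is the second boundary condition $\pa_x\pa_yb_1=0$.

\subsection{Novelties of the proof}

System \eqref{eq:system} has no smoothing in $x$, and the term $\pa_xp$ loses two horizontal derivatives. The proof in \cite{ADPZ} takes a local solution for granted and continues it by a bootstrap. It relies on three energy functionals and four dissipation functionals, of regularities between $s$ and $s+3/2$, and on a separate estimate for each nonlinear term.

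We observe that the linear part of \eqref{eq:system} does not involve $\pa_x$, and that the radius of analyticity can be fixed in advance. We may therefore take the supremum in time at each frequency before integrating in frequency. In the resulting norms, each integration in time gains one horizontal derivative at the cost of one factor of exponential decay (Lemma \ref{lemma:gain}). The equations are of second order, so two integrations are available, and products supply the extra decay. This gives a contraction, which also constructs the solution. No dissipation functional, local theory or continuation argument is needed.

\subsection{A brief overview of earlier work}

The parabolic MHD boundary layers were derived by G\'erard-Varet and Prestipino \cite{GP}. In a strip, Paicu, Zhang and Zhang \cite{PZZ} obtained global small analytic solutions of the hydrostatic Navier--Stokes equations. The version with Cattaneo's law was treated by Aarach \cite{Aarach} for analytic data, and by Paicu and Zhang \cite{PZ} and Li and Yang \cite{LY} for Gevrey data. Raees and Zhao \cite{RZ} and Li and Xu \cite{LX} studied other hydrostatic systems with a hyperbolic magnetic equation. All these existence results rest on energy estimates for the nonlinear system. We know of no proof of the theorem below besides that of \cite{ADPZ}.

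Our tools are classical. Fixed points for Fourier majorants, with the supremum in time inside the frequency integral, go back to Duchon and Robert \cite{DR}; see also \cite[Section 4]{AM}. The same order of norms defines the spaces of Chemin and Lerner \cite{CL}. Recovering a derivative from a shrinking radius is the mechanism of the Cauchy--Kovalevskaya theorem, as in \cite{Nirenberg,Walter}. From \cite{ADPZ} we take the exponentially decreasing radius, the form of the product law, and the idea of testing a damped wave equation with a combination of $\pa_tw$ and $w$. Every estimate that we use is proved below.

\subsection{Statement of the results}

Let $\hat f$ be the Fourier transform in $x$, let $\jx=1+|\xi|$ and $\Lambda=1+|D_x|$, and write $|\cdot|_2$ for the norm of $L^2(0,1)$. We set $\|f\|_{H^{\sigma,0}}^2=\int_\RR\jx^{2\sigma}|\hat f(\xi)|_2^2\,d\xi$. Given a radius $\tau(t)$, define
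\[
\NN_t(w)^2:=\|\ee^{\tau(t)\Lambda}w(t)\|_{H^{s+1,0}}^2+\|\ee^{\tau(t)\Lambda}\pa_tw(t)\|_{H^{s,0}}^2+\|\ee^{\tau(t)\Lambda}\pa_yw(t)\|_{H^{s,0}}^2
\]
and $\NN_t(u,b_1)^2:=\NN_t(u)^2+\NN_t(b_1)^2$. The number $\NN_0:=\NN_0(u,b_1)$ depends only on the data and on $\tau(0)$. The equations are understood in the sense of distributions.

\begin{theorem}\label{thm:main}
For every $s>3/2$ there is $\varepsilon_s\in(0,1)$, depending only on $s$, with the following property. Let $\tau_0>0$ and $\mm:=\min\{1,\JJ,K\}$. Let $\MM\geq\max\{1,\JJ,K\}$ be such that $\lambda:=1/(16\MM)$ satisfies
\begin{equation}\label{eq:gap}
\lambda(1-K\lambda)\leq\frac{\pi^2}{P},
\end{equation}
and set $\tau(t):=\tau_0\ee^{-\lambda t}$. If the data satisfy \eqref{eq:compat} and
\begin{equation}\label{eq:small}
\NN_0\leq\varepsilon_s\,\frac{\mm^{3/2}}{\MM^{5/2}}\,
\frac{\min\{1,\tau_0\}}{\max\{1,\HH^2\}\max\{P,P^{-1}\}^{1/2}},
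\end{equation}
then \eqref{eq:system}--\eqref{eq:ibc} has a global solution such that, for all $t\geq0$,
\begin{equation}\label{eq:decay}
\NN_t(u,b_1)^2\leq 4^3\,\frac{\MM^3}{\mm^3}\,\max\{P,P^{-1}\}\max\{\tau_0,\tau_0^{-1}\}^2\,\NN_0^2\,
\exp\Big\{-\frac{t}{8\MM}\Big\}.
\end{equation}
Moreover, for $w=u,b_1$ and $\rho(t):=(\tau_0+\tau(t))/2$, the functions $\ee^{\rho(t)\Lambda}(\Lambda w,\pa_tw,\pa_yw)$ are bounded and continuous in time with values in $H^{s,0}$.
\end{theorem}

The choice $\MM=\max\{1,\JJ,K\}$ gives Theorem 3.1 of \cite{ADPZ} (announced there as Theorem 1.3), with the same radius, rate and constant. Our hypotheses are slightly weaker: \cite{ADPZ} assumes $s>2$, has $\min\{\tau_0,\tau_0^{-1}\}^{3/2}$ in place of $\min\{1,\tau_0\}$, and bounds the sum of the six norms in $\NN_0$. We also find that the radius of analyticity stays above $\tau_0/2$. We do not compute a numerical value of $\varepsilon_s$.

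Condition \eqref{eq:gap} holds for this choice whenever $P\leq16\pi^2\max\{1,\JJ,K\}$. It does not appear in \cite{ADPZ}, but the result is false without it.

\begin{prop}\label{prop:sharp}
Suppose that $\lambda=1/(16\MM)$ violates \eqref{eq:gap}. Then there are no constants $C,\delta>0$ such that all data satisfying \eqref{eq:compat} and $\NN_0\leq\delta$ generate a global solution with $\NN_t(u,b_1)\leq C\NN_0\ee^{-\lambda t}$.
\end{prop}

For example, the original statement fails for $\JJ=\kappa=1$ and ${\rm Pr_m}=200$. The estimate of $b_1$ in \cite[Section 4.3]{ADPZ} is obtained by analogy with that of $u$, but the absorption by Poincar\'e's inequality does not carry over when the diffusion $1/P$ is small. Thus Theorem \ref{thm:main} gives the original statement for exactly those parameters for which it is true. For the others, it applies with $\MM=\max\{1,\JJ,K,P/(16\pi^2)\}$.

Section \ref{sec:solutions} introduces the norms and deduces Theorem \ref{thm:main} from three estimates, collected in Proposition \ref{prop:key}. These are proved in Section \ref{sec:estimates}. Section \ref{sec:sharp} contains the proof of Proposition \ref{prop:sharp}, and the appendix that of the product law.

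\section{Analytic solutions of System \eqref{eq:system}}\label{sec:solutions}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $s$. We abbreviate $b=b_1$, $If=\int_0^yf$, $P_+=\max\{1,P\}$, $P_-=\max\{1,P^{-1}\}$ and
\[
L:=\frac{32\,\MM}{\min\{1,\tau_0\}},\qquad
\omega:=\frac{L\max\{1,\HH^2\}P_+^{1/2}}{\mm^{3/2}},\qquad
\Gamma^2:=\frac{\MM^3}{\mm^3}P_+P_-\max\{\tau_0,\tau_0^{-1}\}^2 .
\]
Since $P_+P_-=\max\{P,P^{-1}\}$, estimate \eqref{eq:decay} reads $\NN_t(u,b)\leq8\Gamma\NN_0\ee^{-\lambda t}$.

\subsection{Analytic functions in the horizontal direction}

For $f=f(t,x,y)$, $\sigma\in\RR$ and $k\geq0$, set
\[
f^*_k(\xi):=\esssup_{t\geq0}\ \ee^{k\lambda t+\rho(t)\jx}\,|\hat f(t,\xi)|_2,
\qquad
\|f\|_{\sigma,k}:=\big\|\jx^\sigma f_k^*\big\|_{L^2(\RR)} .
\]
The first index counts derivatives and the second counts factors $\ee^{-\lambda t}$. This is a weighted $L^2_\xi L^\infty_tL^2_y$ norm of $\hat f$, hence complete. Clearly
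\begin{equation}\label{eq:rules}
\|If\|_{\sigma,k}\leq\|f\|_{\sigma,k},\qquad
\|\pa_xf\|_{\sigma-1,k}\leq\|f\|_{\sigma,k},\qquad
\|f\|_{\sigma,k}\leq\|\pa_yf\|_{\sigma,k}\ \text{ if }f|_{y=0}=0 .
\end{equation}
We need two further properties. The first is proved in the appendix.

\begin{lemma}\label{lemma:product}
If $\sigma>1/2$ and $f|_{y=0}=0$, then
$\|fg\|_{\sigma,k+l}\leq C_\sigma\|\pa_yf\|_{\sigma,k}\|g\|_{\sigma,l}$.
\end{lemma}

\begin{lemma}\label{lemma:gain}
For all $t\geq0$ and almost every $\xi$,
\[
\jx\,\ee^{\rho(t)\jx}\int_0^t\ee^{k\lambda t'}|\hat f(t',\xi)|_2\,dt'\leq L\,f^*_{k+1}(\xi).
\]
\end{lemma}

\begin{proof}
The integrand is at most $f^*_{k+1}(\xi)\,\ee^{-\lambda t'-\rho(t')\jx}$. Since $\rho'(t)=-\frac12\lambda\tau_0\ee^{-\lambda t}$,
\[
\jx\int_0^t\ee^{-\lambda t'-\rho(t')\jx}\,dt'
=\frac{2}{\lambda\tau_0}\Big(\ee^{-\rho(t)\jx}-\ee^{-\tau_0\jx}\Big)\leq L\,\ee^{-\rho(t)\jx}.\qedhere
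\]
\end{proof}

\subsection{Reduced system}\label{sec:reduced}

Introduce the current
\begin{equation}\label{eq:current}
j:=e+ub_2-vb=-I\pa_tb-u\,I\pa_xb+b\,I\pa_xu .
\end{equation}
The right-hand sides of the first two equations in \eqref{eq:system} are $-\HH^2b_2j$ and $\HH^2bj$. The second equation thus says that $p=q(t,x)+\HH^2I(bj)$. With the bilinear expressions
\[
\mathcal T(f,g):=f\pa_xg-(I\pa_xf)\,\pa_yg,\qquad
\mathcal L(f,g):=(I\pa_xf)\,g-\pa_xI(fg),
\]
System \eqref{eq:system} for $U=(u,b)$ becomes
\begin{equation}\label{eq:reduced}
\begin{aligned}
\JJ\pa_t^2u+\pa_tu-\pa_y^2u+\pa_xq&=F^u(U):=\HH^2\mathcal L(b,j)-\mathcal T(u,u),\\
K\pa_t^2b+\pa_tb-P^{-1}\pa_y^2b&=F^b(U):=\mathcal T(b,u)-\mathcal T(u,b).
\end{aligned}
\end{equation}
We remove $q$ by a projection in $y$. To treat both equations together, let
\[
(a,\nu,\mathsf H)=\big(\JJ,1,L^2_0(0,1)\big)\quad\text{for }u,\qquad
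(a,\nu,\mathsf H)=\big(K,P^{-1},L^2(0,1)\big)\quad\text{for }b,
\]
where $L^2_0$ consists of the functions with zero mean. Let $\Pi$ be the orthogonal projection onto $\mathsf H$, and let $A$ be the self-adjoint operator on $\mathsf H$ defined by the form $|\pa_yw|_2^2$ on the dense subspace $\mathsf V:=\mathsf H\cap H^1_0(0,1)$. It has compact resolvent, and $A\geq\pi^2$ by Poincar\'e's inequality. In both cases we consider
\begin{equation}\label{eq:wave}
a\pa_t^2w+\pa_tw+\nu Aw=\Pi f,\qquad (w,\pa_tw)|_{t=0}=(\bar w,\tilde w),
\end{equation}
with $\bar w$ taking values in $\mathsf V$ and $\tilde w$ in $\mathsf H$. The variable $x$ is only a parameter here.

It suffices to solve \eqref{eq:wave} for $u$ and $b$ with $f=F^u(U)$ and $f=F^b(U)$. Indeed, the distribution $\JJ\pa_t^2u+\pa_tu-\pa_y^2u-F^u(U)$ then annihilates $\pa_y\varphi$ for every test function $\varphi$, because $\pa_y\varphi$ takes values in $\mathsf V$. It is therefore independent of $y$, and we choose $-q$ to be a primitive of it in $x$. Also $v|_{y=1}=-\pa_x\int_0^1u\,dy=0$. (If this last condition is not required, take $\mathsf H=L^2(0,1)$ for $u$ as well, and $q=0$.)

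\subsection{Proof of Theorem \ref{thm:main}}

For real functions $w$ with values in $\mathsf V$, define
\[
\tn w:=a\|\pa_tw\|_{s,1}+\sqrt{a\nu}\,\|\pa_yw\|_{s,1}+\frac aL\|w\|_{s+1,0}.
\]
Let $Z$ be the Banach space of pairs $U=(u,b)$ with $\tn U:=\tn u+\tn b<\infty$. By definition,
\begin{equation}\label{eq:parts}
\begin{aligned}
\|\pa_yu\|_{s,1}&\leq\mm^{-1/2}\tn U,&\qquad \|\pa_yb\|_{s,1}&\leq(P_+/\mm)^{1/2}\tn U,\\
\|\pa_tU\|_{s,1}&\leq\mm^{-1}\tn U,& \|U\|_{s+1,0}&\leq L\mm^{-1}\tn U .
\end{aligned}
\end{equation}
The following estimates are proved in Section \ref{sec:estimates}.

\begin{prop}\label{prop:key}
Assume $s>3/2$ and \eqref{eq:gap}.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:wave} has a unique solution with
\[
\tn w\lesssim\MM P_-^{1/2}\NN_0(w)+L\|f\|_{s-1,2},
\]
whenever the right-hand side is finite. The functions $\ee^{\rho(t)\Lambda}(\Lambda w,\pa_tw,\pa_yw)$ are bounded and continuous in time with values in $H^{s,0}$.
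\item[(b)] If $f=0$, then $\NN_t(w)\leq\sqrt{63}\,\Gamma\,\NN_0(w)\,\ee^{-\lambda t}$.
\item[(c)] We have $(F^u,F^b)(U)=F_2(U,U)+F_3(U,U,U)$, where $F_n$ is $n$-linear on $Z$ and
\[
L\|F_n(U_1,\dots,U_n)\|_{s-1,2}\lesssim\omega^{n-1}\tn{U_1}\cdots\tn{U_n},\qquad n=2,3.
\]
\end{enumerate}
\end{prop}

\noindent\emph{Existence.} For $U\in Z$, let $\Phi(U)\in Z$ be the pair of solutions of \eqref{eq:wave} with the given data and the forces $F^u(U)$, $F^b(U)$. By (a), the free solution $U^0:=\Phi(0)$ satisfies
\[
\tn{U^0}\leq R:=C\,\MM P_-^{1/2}\NN_0
\]
for some $C=C(s)$. The smallness condition \eqref{eq:small} gives $\omega R\leq32C\varepsilon_s\MM^{-1/2}$, which is at most $1$ for small $\varepsilon_s$. If $U$ and $U'$ lie in the closed ball of radius $2R$ about $0$, then (a) and (c) yield
\[
\tn{\Phi(U)-\Phi(U')}\lesssim\big(\omega R+\omega^2R^2\big)\tn{U-U'}\lesssim\varepsilon_s\MM^{-1/2}\tn{U-U'} .
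\]
For small $\varepsilon_s$ the Lipschitz constant is at most $1/2$, so $\Phi$ maps the ball into itself. Its fixed point $U$ solves \eqref{eq:system}--\eqref{eq:ibc}, has the regularity stated in the theorem, and satisfies
\begin{equation}\label{eq:remainder}
\tn{U-U^0}=\tn{\Phi(U)-\Phi(0)}\lesssim\varepsilon_s\MM^{1/2}P_-^{1/2}\NN_0 .
\end{equation}

\noindent\emph{Decay.} We have $\ee^{\lambda t}=1+2\tau_0^{-1}\ee^{\lambda t}(\rho-\tau)$, and $2z\leq\ee^z$ for $z=(\rho-\tau)\jx$. Hence
\[
\ee^{\lambda t}\jx\,\ee^{\tau\jx}\leq\jx\,\ee^{\rho\jx}+\tau_0^{-1}\ee^{\lambda t}\ee^{\rho\jx}.
\]
For $W:=U-U^0$, this inequality and \eqref{eq:rules}, \eqref{eq:parts}, \eqref{eq:remainder} give
\begin{align*}
\ee^{\lambda t}\NN_t(W)
&\lesssim\|W\|_{s+1,0}+\tau_0^{-1}\|W\|_{s,1}+\|\pa_tW\|_{s,1}+\|\pa_yW\|_{s,1}\\
&\lesssim\frac{LP_+^{1/2}}{\mm}\tn W
\lesssim\varepsilon_s\frac{\MM^{3/2}(P_+P_-)^{1/2}}{\mm\min\{1,\tau_0\}}\NN_0
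\leq\varepsilon_s\Gamma\NN_0 .
\end{align*}
Adding (b), we obtain $\ee^{\lambda t}\NN_t(U)\leq(\sqrt{63}+C'\varepsilon_s)\Gamma\NN_0$ with $C'=C'(s)$. This is at most $8\Gamma\NN_0$ for small $\varepsilon_s$, which proves \eqref{eq:decay}. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:estimates}

\subsection{Estimates for the damped wave equation}

We first consider \eqref{eq:wave} for complex functions of $(t,y)$ alone. Put $c:=\sqrt{\nu/a}$ and $\theta:=\max\{1,a^{-1},c\}$. Since $\mm\leq a\leq\MM$ and $P_+^{-1}\leq\nu\leq P_-$,
\begin{equation}\label{eq:theta}
a\theta\leq\MM P_-^{1/2},\qquad \theta^2\leq P_-\mm^{-2},\qquad \max\{1,c^{-2}\}\leq\MM P_+ .
\end{equation}

\begin{lemma}\label{lemma:wave}
Let $\bar w\in\mathsf V$, $\tilde w\in\mathsf H$ and $f\in L^1_{\rm loc}([0,\infty);L^2(0,1))$. Set
\[
D^2:=|\tilde w|_2^2+|\pa_y\bar w|_2^2,\qquad
S(t):=\sqrt{3/2}\;\theta D+\frac1a\int_0^t\ee^{\lambda t'}|f(t')|_2\,dt' .
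\]
Then \eqref{eq:wave} has a unique solution in $C([0,\infty);\mathsf V)\cap C^1([0,\infty);\mathsf H)$, and
\begin{align}
\ee^{2\lambda t}\big(|\pa_tw|_2^2+c^2|\pa_yw|_2^2\big)&\leq5S(t)^2,\label{eq:wave1}\\
\ee^{\lambda t}|w|_2&\leq|\bar w|_2+\lambda^{-1}(1-\ee^{-\lambda t})S(t).\label{eq:wave2}
\end{align}
\end{lemma}

\begin{proof}
In an eigenbasis of $A$, each coefficient of $w$ solves a linear ODE. It is enough to prove the estimates for finite sums of modes, since \eqref{eq:wave1} then shows that the expansion converges.

Let $\gamma:=a^{-1}-\lambda\geq15\lambda$ and $B:=c^2A-\lambda\gamma$. The operator $B$ is nonnegative, because $\lambda(1-a\lambda)\leq\pi^2\nu$. This inequality is \eqref{eq:gap} in the case of $b$, and follows from $\lambda\leq1/16$ in the case of $u$. With $Q:=\pa_tw+\gamma w$, the equation becomes
\[
\pa_tw+\gamma w=Q,\qquad \pa_tQ+\lambda Q+Bw=a^{-1}\Pi f .
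\]
Hence $E^2:=|Q|_2^2+(Bw,w)$ satisfies
\[
\frac12\frac{d}{dt}E^2=-\lambda|Q|_2^2-\gamma(Bw,w)+a^{-1}\operatorname{Re}(f,Q)\leq-\lambda E^2+a^{-1}|f|_2E .
\]
By Poincar\'e's inequality, both $E(0)^2$ and $\gamma^2|\bar w|_2^2$ are at most
\[
\big(|\tilde w|_2+a^{-1}|\bar w|_2\big)^2+c^2|\pa_y\bar w|_2^2\leq(1+\pi^{-1}+\pi^{-2})\,\theta^2D^2\leq S(0)^2 .
\]
Therefore $\ee^{\lambda t}E(t)\leq S(t)$. Integrating $\pa_tw+\gamma w=Q$, we find, with $\mu:=\gamma-\lambda$,
\[
\ee^{\lambda t}|w(t)|_2\leq\ee^{-\mu t}|\bar w|_2+S(t)\int_0^t\ee^{-\mu r}\,dr .
\]
As $\mu\geq\lambda$, this proves \eqref{eq:wave2}. As $|\bar w|_2\leq S/\mu$, it also gives $\ee^{\lambda t}|w|_2\leq S/\mu\leq15S/(14\gamma)$. Finally,
\[
|\pa_tw|_2^2+c^2|\pa_yw|_2^2\leq2|Q|_2^2+2\gamma^2|w|_2^2+(Bw,w)+\lambda\gamma|w|_2^2
\leq2E^2+\tfrac{31}{15}\gamma^2|w|_2^2,
\]
and \eqref{eq:wave1} follows from $2+\frac{31}{15}\big(\frac{15}{14}\big)^2<5$.
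\end{proof}

\begin{proof}[Proof of \textup{(a)}]
We apply Lemma \ref{lemma:wave} to $\hat w(\cdot,\xi)$ for almost every $\xi$, so that $D=D(\xi)$. Multiply the square root of \eqref{eq:wave1} by $a\ee^{\rho(t)\jx}$. Using $\rho\leq\tau_0$, \eqref{eq:theta} and Lemma \ref{lemma:gain} with $k=1$, we get
\[
a\,(\pa_tw)^*_1+\sqrt{a\nu}\,(\pa_yw)^*_1\lesssim\MM P_-^{1/2}\ee^{\tau_0\jx}D+L\jx^{-1}f^*_2 .
\]
Since $w=\bar w+\int_0^t\pa_tw$, Lemma \ref{lemma:gain} with $k=0$ gives
\[
\jx\,w^*_0\leq\jx\,\ee^{\tau_0\jx}|\hat w(0,\xi)|_2+L\,(\pa_tw)^*_1 .
\]
We multiply both inequalities by $\jx^s$ and take norms in $L^2(\RR)$. As $a\leq L$, the bound on $\tn w$ follows. Continuity in time holds at almost every frequency, and passes to $H^{s,0}$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Now $S^2=\frac32\theta^2D^2$ is constant in time. By \eqref{eq:theta}, both $\max\{1,c^{-2}\}\theta^2$ and $\MM^2\theta^2/\tau_0^2$ are at most $\Gamma^2$. Thus \eqref{eq:wave1} gives
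\[
\ee^{2\lambda t}\big(|\pa_t\hat w|_2^2+|\pa_y\hat w|_2^2\big)\leq\tfrac{15}2\Gamma^2D^2 .
\]
In \eqref{eq:wave2} we have $\lambda^{-1}(1-\ee^{-\lambda t})=16\MM(\tau_0-\tau)/\tau_0$. Since $z\ee^{-z}\leq3/8$,
\[
\ee^{\lambda t}\ee^{-(\tau_0-\tau)\jx}\jx\,|\hat w|_2
\leq\jx\,|\hat w(0,\xi)|_2+\frac{6\MM}{\tau_0}S
\leq\jx\,|\hat w(0,\xi)|_2+\sqrt{54}\,\Gamma D .
\]
By the Cauchy--Schwarz inequality and $\Gamma\geq1$, the square of the last expression is at most $55\Gamma^2(\jx^2|\hat w(0,\xi)|_2^2+D^2)$. Integrating against $\jx^{2s}\ee^{2\tau_0\jx}$ and using $\tau\leq\tau_0$, we obtain $\ee^{2\lambda t}\NN_t(w)^2\leq(55+\frac{15}2)\Gamma^2\NN_0(w)^2$.
\end{proof}

\subsection{Estimates of the nonlinear terms}

\begin{proof}[Proof of \textup{(c)}]
Let $f|_{y=0}=0$. By \eqref{eq:rules} and Lemma \ref{lemma:product} with $\sigma=s-1$ or $\sigma=s$,
\begin{align*}
\|f\pa_xg\|_{s-1,2}+\|(I\pa_xf)g\|_{s-1,2}+\|\pa_xI(fg)\|_{s-1,2}&\lesssim\|\pa_yf\|_{s,1}\|g\|_{s,1},\\
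\|f\,I\pa_xg\|_{s,1}&\lesssim\|\pa_yf\|_{s,1}\|g\|_{s+1,0}.
\end{align*}
For the second product, the lemma is applied to the factor $I\pa_xf$, whose $y$-derivative is $\pa_xf$. In particular,
\[
\|\mathcal L(f,g)\|_{s-1,2}\lesssim\|\pa_yf\|_{s,1}\|g\|_{s,1},\qquad
\|\mathcal T(f,g)\|_{s-1,2}\lesssim\|\pa_yf\|_{s,1}\|\pa_yg\|_{s,1},
\]
the latter when also $g|_{y=0}=0$. We insert \eqref{eq:current} into \eqref{eq:reduced} and use \eqref{eq:parts} for each argument. The terms of $F$ are multilinear from $Z$ into the space with norm $\|\cdot\|_{s-1,2}$, with the following bounds up to a constant depending on $s$:
\[
\begin{array}{ll}
\mathcal T(u,u),\ \mathcal T(b,u),\ \mathcal T(u,b):&\quad
\mm^{-1/2}(P_+/\mm)^{1/2}\leq\omega/L,\\[3pt]
\HH^2\mathcal L(b,I\pa_tb):&\quad
\HH^2(P_+/\mm)^{1/2}\mm^{-1}\leq\omega/L,\\[3pt]
\HH^2\mathcal L(b,u\,I\pa_xb),\ \HH^2\mathcal L(b,b\,I\pa_xu):&\quad
\HH^2(P_+/\mm)\,L\mm^{-1}\leq\omega^2/L .
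\end{array}
\]
The first two lines make up $F_2$ and the third makes up $F_3$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

If \eqref{eq:gap} fails, the polynomial $Kz^2-z+\pi^2/P$ is positive at $0$ and negative at $\lambda$, so it has a root $z_0\in(0,\lambda)$. Let $\varphi=g(x)\sin(\pi y)$ have unit $L^2$ norm, where $g$ is a real Schwartz function with compactly supported Fourier transform. Consider the data
\[
\bar u=\tilde u=0,\qquad\bar b_1=\epsilon\varphi,\qquad\tilde b_1=-\epsilon z_0\varphi .
\]
Suppose that for all small $\epsilon>0$ there is a solution with $\NN_t(u,b)\leq C\epsilon\,\ee^{-\lambda t}$, where $C$ does not depend on $\epsilon$. Then $\beta_\epsilon(t):=\epsilon^{-1}\iint b\,\varphi\,dx\,dy$ is $O(\ee^{-\lambda t})$, uniformly in $\epsilon$. Each term of $F^b(U)$ is a product of two functions of size $O(\epsilon)$ in $L^2$, and $\varphi$ is bounded. Testing the equation for $b$ with $\varphi$, we find
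\[
K\beta_\epsilon''+\beta_\epsilon'+\frac{\pi^2}{P}\beta_\epsilon=O(\epsilon),\qquad\beta_\epsilon(0)=1,\quad\beta_\epsilon'(0)=-z_0,
\]
uniformly in time. Hence $\beta_\epsilon(t)\to\ee^{-z_0t}$ for every $t$ as $\epsilon\to0$. It follows that $\ee^{-z_0t}=O(\ee^{-\lambda t})$, which contradicts $z_0<\lambda$. \qed

\appendix
\section{The product law}

\begin{proof}[Proof of Lemma \ref{lemma:product}]
Put $\phi:=(\pa_yf)^*_k$ and $\psi:=g^*_l$. Since $f$ vanishes at $y=0$, we have $\sup_y|\hat f(t,\xi,y)|\leq|\pa_y\hat f(t,\xi)|_2$. Together with $\jx\leq\langle\xi-\zeta\rangle+\langle\zeta\rangle$, this gives, for almost every $(t,\xi)$,
\[
|\widehat{fg}(t,\xi)|_2\leq\int_\RR|\pa_y\hat f(t,\xi-\zeta)|_2\,|\hat g(t,\zeta)|_2\,d\zeta
\leq\ee^{-(k+l)\lambda t-\rho(t)\jx}\,(\phi*\psi)(\xi).
\]
Thus $(fg)^*_{k+l}\leq\phi*\psi$. From $\jx^\sigma\leq2^\sigma(\langle\xi-\zeta\rangle^\sigma+\langle\zeta\rangle^\sigma)$ and Young's inequality,
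\[
\|\jx^\sigma(\phi*\psi)\|_{L^2}\leq2^\sigma\big(\|\jx^\sigma\phi\|_{L^2}\|\psi\|_{L^1}+\|\phi\|_{L^1}\|\jx^\sigma\psi\|_{L^2}\big).
\]
We conclude with $\|\phi\|_{L^1}\leq(\sigma-\frac12)^{-1/2}\|\jx^\sigma\phi\|_{L^2}$ and the same bound for $\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aarach}
N.~Aarach. Global well-posedness of 2D hyperbolic perturbation of the Navier--Stokes system in a thin strip. arXiv:2111.13052.

\bibitem{ADPZ}
N.~Aarach, F.~De Anna, M.~Paicu, and N.~Zhu. On the role of the displacement current and the Cattaneo's law on boundary layers of plasma. arXiv:2210.12994. Statements and numbering refer to the preprint.

\bibitem{AM}
D.~M. Ambrose and A.~L. Mazzucato. Global solutions of the two-dimensional Kuramoto--Sivashinsky equation with a linearly growing mode in each direction. arXiv:2102.05093.

\bibitem{CL}
J.-Y. Chemin and N.~Lerner. Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes. \emph{J. Differential Equations}, 121:314--328, 1995.

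\bibitem{DR}
J.~Duchon and R.~Robert. Global vortex sheet solutions of Euler equations in the plane. \emph{J. Differential Equations}, 73:215--224, 1988.

\bibitem{GP}
D.~G\'erard-Varet and M.~Prestipino. Formal derivation and stability analysis of boundary layer models in MHD. \emph{Z. Angew. Math. Phys.}, 68(3):Paper No. 76, 2017.

\bibitem{LX}
W.-X. Li and Z.~Xu. Gevrey well-posedness of the hydrostatic MHD-wave system. arXiv:2512.06405.

\bibitem{LY}
W.-X. Li and T.~Yang. 3D hyperbolic Navier--Stokes equations in a thin strip: global well-posedness and hydrostatic limit in Gevrey space. arXiv:2204.09173.

\bibitem{Nirenberg}
L.~Nirenberg. An abstract form of the nonlinear Cauchy--Kowalewski theorem. \emph{J. Differential Geom.}, 6:561--576, 1972.

\bibitem{PZ}
M.~Paicu and P.~Zhang. Global hydrostatic approximation of the hyperbolic Navier--Stokes system with small Gevrey class 2 data. \emph{Sci. China Math.}, 65(6):1109--1146, 2022.

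\bibitem{PZZ}
M.~Paicu, P.~Zhang, and Z.~Zhang. On the hydrostatic approximation of the Navier--Stokes equations in a thin strip. \emph{Adv. Math.}, 372:107293, 2020.

\bibitem{RZ}
F.~Raees and W.~Zhao. On the hydrostatic approximation of Navier--Stokes--Maxwell system with 2D electronic fields. arXiv:2411.06527.

\bibitem{Walter}
W.~Walter. An elementary proof of the Cauchy--Kowalevsky theorem. \emph{Amer. Math. Monthly}, 92:115--126, 1985.

\end{thebibliography}

\end{document}
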